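\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,bm}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\up}{\uparrow}
\newcommand{\down}{\downarrow}
\newcommand{\p}{\partial}
\newcommand{\ov}{\overline}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\Tr}{\operatorname{Tr}}

\title{Closed flow equation of functional renormalization group\\
for $N$-body scattering problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the vacuum flow of the functional renormalization group (FRG) for
two-component fermions with a zero-range attraction. Exact closed flow
equations have been available for up to three particles. We derive one for
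every particle number $N$, with full frequency and momentum dependence and
with general causal regulators for atoms and dimers. All feedback from higher
vertices is accounted for by a finite, cutoff-free kernel, made of chains and
rings whose coefficients have period three. For $N=3$ we recover Tanizaki's
equation, and we write out the four-body equation. We prove that the kernel is
a bounded operator and that the flow is equivalent to an $N$-body integral
equation. For nonzero effective range and sufficiently negative chemical
potential, the flow has a unique solution at all scales.
\end{abstract}

\section{Introduction}

The parameters of a dilute quantum gas are fixed by collisions of a few
particles. For two-component fermions with a large positive scattering length
$a_S$, the molecular condensate is governed by the dimer-dimer scattering
length, about $0.6\,a_S$ \cite{PSS,Brodsky,LG}. This is already a four-body
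quantity, and higher orders in the density involve still more particles. A
method intended for the whole BCS-BEC crossover should therefore be able to
describe such collisions exactly in the vacuum.

The functional renormalization group (FRG) treats the vacuum and the medium
with the same equation. A regulator $R_k$ is added to the quadratic part of the
action, and the one-particle-irreducible (1PI) effective action obeys the
Wetterich equation \cite{Wetterich,Morris}
\begin{equation}
\p_k\Gamma_k=\tfrac12\,\mathrm{STr}
\left[\p_kR_k\,(\Gamma_k^{(2)}+R_k)^{-1}\right].
\label{wet}
\end{equation}
The flow of each vertex involves a vertex with two more legs. This feedback
survives in the non-relativistic vacuum, because 1PI vertices are not local in
time \cite{Tanizaki,Floerchinger}.

For three particles the difficulty has been overcome. If a dimer field is
introduced and only this field is regulated, the flow closes and reproduces the
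Skornyakov and Ter-Martirosyan (STM) equation \cite{STM,Diehl,Moroz}. Tanizaki
\cite{Tanizaki} enumerated the nine feedback diagrams and obtained a closed
three-body equation for general regulators. He left the four-body problem open.
For general $N$, Floerchinger \cite{Floerchinger} showed that the $N$-body
sector decouples from the higher ones. His sector, however, is an infinite
chain of ``closeable'' parts of higher vertices, and he asked whether a dimer
field allows exact solutions for four and five particles. The four-body FRG
calculations known to us use point-like vertices \cite{BKW,SM,AB} or a
separable pole approximation \cite{HU}.

In this study, we close the flow exactly for every $N$. We first show that the
generating functional of Green functions, read as an operator, is the inverse
of the exponential of the action. This expresses the whole infinite chain
through the $N$-body function. We then remove the ultraviolet cutoff and obtain
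\[
\p_k\cZ_N=-\cZ_N\,(\p_kM_N)\,\cZ_N .
\]
Here $\cZ_N$ is a matrix of $N$-body Green functions, and $M_N$ is an explicit
finite sum of diagrams built from the atom propagator and the renormalized
dimer propagator. The equation holds to all orders of the diagrammatic
expansion, which is the sense in which the three-body equation was derived in
\cite{Tanizaki}. We also show that it is a well-defined differential equation
for bounded operators, and we construct its solution at all scales when the
effective range is nonzero.

The paper is organized as follows. Section~\ref{sec:two} introduces the model
and the two-body input. Section~\ref{sec:N} closes the hierarchy at finite
cutoff, and section~\ref{sec:ren} gives the renormalized flow equation.
Section~\ref{sec:ex} treats three, four and five particles, and
section~\ref{sec:sol} discusses existence and uniqueness of solutions.
Section~\ref{sec:con} compares the result with earlier work. The operator bound
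is proved in the appendix.

\section{Two-body scattering problem}\label{sec:two}

We work in three dimensions at zero temperature, with $2m=1$ and $\mu<0$.
Products of fields are integrated over space-time, and
$\int_p=\int\mathrm{d}^4p/(2\pi)^4$. The regulated action of the atom field
$\psi$ and the dimer field $\phi$ is
\begin{equation}
S_k=\ov\psi D_k\psi+\ov\phi B_k\phi
+\ov\phi\,\psi_\down\psi_\up+\ov\psi_\up\ov\psi_\down\,\phi ,
\label{action}
\end{equation}
where
\[
D_k(p)=G_k^{-1}(p)=ip^0+\bm p^2-\mu+R^{f}_k(p),\qquad
B_k(P)=-\frac1g+rE(P)+R^{b}_k(P),
\]
and $E(P)=iP^0+\bm P^2/2-2\mu$. For $r=0$ and $R^b_k=0$, integration over
$\phi$ gives the contact interaction
$g\ov\psi_\up\ov\psi_\down\psi_\down\psi_\up$ of \cite{Tanizaki}. For $r>0$ we
have the two-channel model, whose effective range is nonzero.

The two-body problem is solved by summing bubbles. After $g$ is traded for
$a_S$, the full dimer propagator $t_k$ is given by
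\begin{equation}
t_k^{-1}(P)=rE+\frac1{8\pi}\Bigl(\sqrt{E/2}-\frac1{a_S}\Bigr)+R_k^b(P)
-\int_l\bigl[G_k(l)G_k(P-l)-G_0(l)G_0(P-l)\bigr].
\label{t}
\end{equation}
For the contact interaction, $-t_k$ is the four-point vertex $\Gamma_k^S$ of
\cite{Tanizaki}.

Let us specify the regulators. We write
\[
|p|=(|p^0|+\bm p^2)^{1/2},\qquad \kappa=(k^2-\mu)^{1/2},\qquad
\langle p\rangle=(|p|^2+\kappa^2)^{1/2}.
\]
The functions $R^f_k$ and $R^b_k$ may depend on both frequency and momentum. We
assume that they are bounded and analytic for $\mathrm{Im}\,p^0<0$, that they
are continuously differentiable in $k$ in the supremum norm, and that they
vanish at $k=0$. We also assume that in this half-plane
\begin{equation}
|G_k(p)|\le \frac{C_0}{\langle p\rangle^{2}},\qquad
|t_k(P)|\le \frac{C_0}{\langle P\rangle\,(1+r\langle P\rangle)},
\label{ass}
\end{equation}
with $C_0$ locally bounded in $k$. Thus both propagators are retarded, and the
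vacuum is stable against adding an atom or a dimer. For $r=0$, simple examples
are $(R^f_k,R^b_k)=(k^2,0)$ and $(0,k)$, with $\mu<-1/a_S^2$ if $a_S>0$.
Section~\ref{sec:sol} verifies (\ref{ass}) for a class of regulators with
$r>0$.

In intermediate steps we attach a factor $e^{-\bm p^2/\Lambda^2}$ to each atom
leg of the Yukawa vertices. Let $\Pi_k$ be the bubble with these factors. We
use renormalized perturbation theory, in which $B_k=t_k^{-1}+\Pi_k$. This
agrees with the local form of $B_k$ up to terms that vanish as
$\Lambda\to\infty$. The lines of a diagram are $G_k$ and $t_k$, and
$\ov\phi\Pi_k\phi$ is a counterterm that cancels all bubbles. We order diagrams
by the number of Yukawa vertices, counting the counterterm as two.

At finite $\Lambda$ every diagram converges absolutely. The spatial integrals
are cut off. An atom line decays as $|\omega|^{-1}$ in the frequency and a
dimer line at least as $|\omega|^{-1/2}$, so the frequency integrals of a
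subdiagram with $V\ge2$ Yukawa vertices have degree of divergence at most
$1-3V/4<0$.

We shall use causality in the following form: \emph{a diagram that contains a
directed cycle vanishes}. Indeed, the frequency $\omega$ circulating around the
cycle enters only the factors on that cycle. Their product is analytic in the
lower half-plane and is $O(|\omega|^{-3/2})$ there, so its integral is zero.
This statement concerns elementary vertices. It does not apply to loops of 1PI
vertices, which is why feedback occurs.

\section{$N$-body scattering problems in FRG}\label{sec:N}

Let $\Phi=(\psi_\up,\psi_\down,\phi)$ and $J=(\eta_\up,\eta_\down,j)$, and let
\begin{equation}
Z(\ov J,J)=\bigl\langle e^{\ov J\Phi+\ov\Phi J}\bigr\rangle
\end{equation}
be the generating functional for the action (\ref{action}). We drop the index
$k$ where no confusion can arise. An atom carries particle number one and a
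dimer particle number two. The part of $Z$ with $N$ incoming particles is
denoted by $Z_N$.

Connected functions follow from $\ln Z$, and 1PI vertices follow by subtracting
tree diagrams. A vertex of a tree cannot carry more particles than the whole
tree. Hence the 1PI vertices with at most $N$ particles are finite expressions
in $Z_1,\dots,Z_N$, and conversely. The 1PI vertices of the purely fermionic
description are obtained in the same way after setting $j=\ov j=0$.

Before the Legendre transformation, (\ref{wet}) reads
\begin{equation}
\p_kZ=-\bigl\langle(\p_kS)\,e^{\ov J\Phi+\ov\Phi J}\bigr\rangle ,
\label{hier}
\end{equation}
where $\p_kS$ is the normal-ordered regulator insertion
$\ov\Phi\,\p_kR\,\Phi$. The right hand side of the equation for $Z_N$ contains
$Z_{N+1}$ with two atom legs joined and $Z_{N+2}$ with two dimer legs joined.
These are the terms that we have to eliminate.

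For this purpose we read an even functional $F(\ov\Phi,\Phi)$ as the linear
operator on polynomials in $\ov\Phi$ that sends $e^{\ov\Phi J}$ to
$F(\ov\Phi,J)$. Each leg keeps its own time argument. The composition of two
such operators is
\begin{equation}
(F\star F')(\ov\Phi,\Phi)
=F\Bigl(\ov\Phi,\frac{\delta}{\delta\ov\Xi}\Bigr)F'(\ov\Xi,\Phi)
\Big|_{\ov\Xi=0},
\label{star}
\end{equation}
with left derivatives. It joins all incoming legs of $F$ to all outgoing legs
of $F'$. The unit is $\bm1=e^{\ov\Phi\Phi}$, and Taylor's formula gives
\begin{equation}
F\star e^{\ov\Phi f(\Phi)}=F(\ov\Phi,f(\Phi)),\qquad
e^{f(\ov\Phi)\Phi}\star F=F(f(\ov\Phi),\Phi).
\label{subst}
\end{equation}
If $F$ conserves particle number, it splits into blocks $F_N$. Each block is a
finite matrix of integral operators, indexed by the ways of dividing $N$
particles into atoms and dimers, and $(F\star F')_N=F_NF'_N$.

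Let us show that
\begin{equation}
e^{S}\star Z=Z\star e^{S}=\bm1 .
\label{inv}
\end{equation}
By (\ref{subst}),
\[
(e^S\star Z)(\ov\Xi,J)=\frac1{\mathcal N}\int\mathcal D\ov\Phi\,\mathcal D\Phi\;
e^{-S(\ov\Phi,\Phi)+S(\ov\Xi,\Phi)+\ov\Phi J},
\]
where $\mathcal N$ is the partition function. The shift
$\ov\Phi\to\ov\Phi+\ov\Xi$, which is the usual completion of the square, turns
this into
\begin{equation}
e^{\ov\Xi J}\,\frac1{\mathcal N}\int\mathcal D\ov\Phi\,\mathcal D\Phi\;
\exp\Bigl(-\bigl[S(\ov\Phi+\ov\Xi,\Phi)-S(\ov\Xi,\Phi)\bigr]+\ov\Phi J\Bigr).
\label{shifted}
\end{equation}
The free part of the exponent is unchanged. Every other term, including the
source term, contains at least one factor of $\ov\Phi$. In the Wick expansion,
therefore, every vertex emits a line that ends at a vertex. Following these
lines in a finite diagram, we must run into a directed cycle. Thus every
nonempty diagram vanishes, and the integral equals the free Gaussian integral.
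So does $\mathcal N$, which is the case $\ov\Xi=J=0$. Hence (\ref{shifted})
equals $e^{\ov\Xi J}$. The other half of (\ref{inv}) follows by shifting $\Phi$
and following the lines backwards.

Differentiating (\ref{inv}), we obtain the right hand side of (\ref{hier}) in
closed form:
\begin{equation}
\p_kZ=-Z\star\bigl((\p_kS)\,e^{S}\bigr)\star Z .
\label{bareflow}
\end{equation}
The $N$-body block of this equation contains only $Z_N$ and a finite polynomial
in the terms of the action.

The rest of the infinite chain is determined in the same way. Let
$O_i=\ov\Phi\rho_i\Phi$, $i=1,\dots,n$, with bounded retarded kernels $\rho_i$.
We apply (\ref{inv}) to $S+\sum_i\epsilon_iO_i$ and differentiate once in each
$\epsilon_i$ at zero. This gives
\begin{equation}
\bigl\langle O_1\cdots O_n\,e^{\ov J\Phi+\ov\Phi J}\bigr\rangle
=\sum_{(I_1,\dots,I_\ell)}(-1)^{n-\ell}\,
Z\star(O_{I_1}e^S)\star Z\star\cdots\star(O_{I_\ell}e^S)\star Z ,
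\label{chain}
\end{equation}
where the sum runs over ordered partitions of $\{1,\dots,n\}$ into nonempty
sets, and $O_I=\prod_{i\in I}O_i$. Every higher Green function that is closed
down to $N$ particles by regulator insertions is thus a finite polynomial in
$Z_N$.

\section{Flow equation with renormalized dimers}\label{sec:ren}

Equation (\ref{bareflow}) still contains $B$, which diverges as
$\Lambda\to\infty$. To remove it, we extract the two-body collisions at the
external legs, as was done for the six-point vertex in \cite{Tanizaki}. Define
the local products
\[
s(\eta)=(G\eta)_\down(G\eta)_\up,\qquad
\ov s(\ov\eta)=(\ov\eta G)_\up(\ov\eta G)_\down ,
\]
with the cutoff factors understood, and put
\begin{equation}
\cZ(\ov\eta,\ov j;\eta,j)
=Z\bigl(\ov\eta,\ov j+\ov s(\ov\eta);\,\eta,j+s(\eta)\bigr).
\label{calZ}
\end{equation}
The shifts cancel exactly those diagrams in which two external atoms meet at a
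single Yukawa vertex. The opposite shifts restore them, so $\cZ$ and $Z$ carry
the same information.

By (\ref{subst}), $\cZ=U\star Z\star L$, where
\[
U^{\pm1}=\exp\bigl(\ov\Phi\Phi\pm\ov s(\ov\psi)\phi\bigr),\qquad
L^{\pm1}=\exp\bigl(\ov\Phi\Phi\pm\ov\phi\,s(\psi)\bigr).
\]
By (\ref{inv}), the inverse of $\cZ$ is therefore
\begin{equation}
M=L^{-1}\star e^S\star U^{-1}.
\end{equation}

Let us evaluate $M$. We introduce the Nambu notation
\[
u=\begin{pmatrix}\psi_\up\\ \ov\psi_\down\end{pmatrix},\quad
v=(\ov\psi_\up,\ \psi_\down),\quad
\bD=\bG^{-1}=\begin{pmatrix}D&0\\0&-D^T\end{pmatrix},\quad
\Delta=\begin{pmatrix}0&\phi\\ \ov\phi&0\end{pmatrix},\quad
W=\bG\Delta ,
\]
and absorb the cutoff factors into $\Delta$. Then $S=\ov\phi B\phi+v\bA u$ with
$\bA=\bD(1+W)$. For Grassmann parameters $\chi,\ov\chi$ and any
$f(\ov\phi,\phi)$, the definition (\ref{star}) gives
\begin{equation}
L^{-1}\star\bigl(e^{\ov\psi\chi+\ov\chi\psi}f\bigr)\star U^{-1}
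=e^{-\ov\phi s(\chi)-\ov s(\ov\chi)\phi}\;e^{\ov\psi\chi+\ov\chi\psi}f .
\label{mult}
\end{equation}
With $\alpha=(\chi_\up,-\ov\chi_\down)^T$ and
$\beta=(\ov\chi_\up,-\chi_\down)$, we have
\[
\ov\psi\chi+\ov\chi\psi=v\alpha+\beta u,\qquad
\ov\phi s(\chi)+\ov s(\ov\chi)\phi=\beta\,\bG\Delta\bG\,\alpha .
\]
The multiplier in (\ref{mult}) is thus $e^{\beta\bC\alpha}$ with
$\bC=-\bG\Delta\bG$. This is the generating function of Gaussian Grassmann
fields $u',v'$ with covariance $\bC$. The exponentials generate all polynomials
in the fermion fields, so the map $F\mapsto L^{-1}\star F\star U^{-1}$ is the
Gaussian average over the shifts $u\to u+u'$, $v\to v+v'$. For a quadratic
exponent this average is
\[
\bigl\langle e^{(v+v')\bA(u+u')}\bigr\rangle_{\bC}
=\det(1-\bC\bA)\,\exp\bigl(v\bA(1-\bC\bA)^{-1}u\bigr),
\]
as an identity of power series in $\bC$. Since $1-\bC\bA=1+W+W^2$, we find
$M=e^{\cS}$ with
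\begin{equation}
\cS=\ov\phi B\phi+\Tr\ln(1+W+W^2)+v\,\bD\,\frac{1+W}{1+W+W^2}\,u .
\label{Sclosed}
\end{equation}

We expand this using $1+W+W^2=(1-W^3)/(1-W)$. Odd powers of $W$ are traceless.
The quadratic trace is $\frac12\Tr W^2=-\ov\phi\Pi\phi$, and it combines with
$B$ into $t^{-1}$. The result is
\begin{equation}
\boxed{\;
\cS=\ov\psi D\psi+\ov\phi\,t^{-1}\phi
+\sum_{n\ge2}c_n\,v\bD W^nu
+\sum_{n=4,6,\dots}\frac{d_n}{n}\Tr W^n\;}
\label{S}
\end{equation}
with
\[
(c_n,d_n)=(1,-2),\ (0,1),\ (-1,1)\qquad\text{for}\qquad
n\equiv0,\ 1,\ 2\pmod 3 .
\]

The bare coupling has disappeared. We call
$v\bD W^nu=v\Delta\bG\Delta\cdots\bG\Delta u$ a chain and $\Tr W^n$ a ring.
Both consist of $n$ Yukawa vertices joined by atom lines, with all dimer legs
external. A chain carries $n+1$ particles and a ring carries $n$. Each block
$M_N$ is therefore a finite sum of products of chains, rings and spectator
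factors $D$ and $t^{-1}$.

Let $\cK_N$ be the free $N$-body propagator, that is, multiplication by $G$ for
each atom and by $t$ for each dimer. We write $M_N=\cK_N^{-1}+\cV_N$. In the
appendix we prove that, in $L^2$ of the four-momenta of all legs,
\begin{equation}
\bigl\|\,|\cK_N|^{1/2}\,\cV_N\,|\cK_N|^{1/2}\bigr\|\le\frac{C_N}{1+r\kappa}.
\label{bound}
\end{equation}
The constant depends only on $N$ and $C_0$. The bound holds for all $r\ge0$ and
all $\Lambda\le\infty$, and it remains true when every diagram in $\cV_N$ is
replaced by its absolute value.

We can now remove the cutoff. Each order of
$\cZ_N=\sum_{n\ge0}(-\cK_N\cV_N)^n\cK_N$ is a finite sum of products of the
operators just bounded. The cutoff factors are at most one and tend to one. By
dominated convergence, every matrix element has a limit as $\Lambda\to\infty$,
and the relation $M_N\cZ_N=\cZ_NM_N=1$ persists. No counterterm beyond the
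two-body one is needed at any order. Differentiation gives our main result,
\begin{equation}
\boxed{\;\p_k\cZ_N=-\cZ_N\,\bigl[(\p_k\cS)\,e^{\cS}\bigr]_N\,\cZ_N\;}
\label{flow}
\end{equation}
for every $N$. The derivative $\p_k\cS$ is known from (\ref{S}), from
$\p_kG=-G^2\p_kR^f$, and from (\ref{t}). Thus (\ref{flow}) is closed, and its
only input is the two-body problem.

For scattering problems it is convenient to amputate the legs. We define
$\cT_N$ by $\cZ_N=\cK_N-\cK_N\cT_N\cK_N$ and omit the index $N$. Then
$M\cZ=1$ becomes the integral equation
\begin{equation}
\cT=\cV-\cV\cK\cT ,
\label{LS}
\end{equation}
and (\ref{flow}) becomes
\begin{equation}
\p_k\cT=(1-\cT\cK)\,\p_k\cV\,(1-\cK\cT)-\cT\,\p_k\cK\,\cT .
\label{flowT}
\end{equation}

\section{Three-, four- and five-body scattering problems}\label{sec:ex}

Up to terms with six or more particles, (\ref{S}) reads
\begin{equation}
\cS=\ov\psi D\psi+\ov\phi\,t^{-1}\phi+X_\up+X_\down-Y-\ov Y+Q ,
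\end{equation}
where
\begin{align*}
X_\sigma&=\ov\psi_\sigma\phi\,G^T\ov\phi\,\psi_\sigma, &
Q&=\tfrac12\Tr(G\phi\,G^T\ov\phi)^2,\\
Y&=\ov\psi_\up\phi\,G^T\ov\phi\,G\phi\,\ov\psi_\down, &
\ov Y&=\psi_\down\ov\phi\,G\phi\,G^T\ov\phi\,\psi_\up .
\end{align*}
The term $X_\sigma$ is the exchange of one atom, and $Q$ is the box diagram.
The term $Y$ turns two dimers into a dimer and two atoms, and $\ov Y$ is the
reverse process.

For $N=3$, in the atom-dimer block, we have $\cV=X$ and $\cK=tG$. Put
$K=-\cK$ and $\lambda=\cT-X$. Then (\ref{LS}) is the STM equation
$\lambda=XK\lambda+XKX$, and (\ref{flowT}) is
\begin{equation}
\p_k\lambda=\p_kX\,K(X+\lambda)+(X+\lambda)K\,\p_kX
+(X+\lambda)(\p_kK+K\,\p_kX\,K)(X+\lambda).
\end{equation}
On expanding the products, this is the closed equation of \cite{Tanizaki},
where $X$ is called $G$. It includes all nine feedback terms.

For two atoms of each spin, the interacting states are
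\[
\int f\,\ov\phi\,\ov\psi_\up\ov\psi_\down+\frac12\int h\,\ov\phi\,\ov\phi ,
\]
with $f=f(P;p,q)$ and a symmetric function $h=h(P_1,P_2)$. On the pair $(f,h)$,
\begin{equation}
\cK=\begin{pmatrix}t(P)G(p)G(q)&0\\0&t(P_1)t(P_2)\end{pmatrix},\qquad
\cV=\begin{pmatrix}X_\up D(q)+X_\down D(p)&-Y\\-\ov Y&Q\end{pmatrix}.
\label{four}
\end{equation}
The entries act as
\begin{align*}
(X_\up f)(P;p,q)&=\int_lG(P-l)\,f(P+p-l;\,l,q),\\
(X_\down f)(P;p,q)&=\int_lG(P-l)\,f(P+q-l;\,p,l),\\
(Yh)(P;p,q)&=\int_lG(l)G(P-l)\,h(p+l,\,q+P-l),\\
(\ov Yf)(P_1,P_2)&=\int_{l,l'}G(l)G(l')\,f(l+l';\,P_1-l,\,P_2-l')
+(P_1\leftrightarrow P_2),\\
(Qh)(P_1,P_2)&=\int_{l,l'}G(l)G(P_1-l)G(l')G(P_2-l')\,
h(l+l',\,P_1+P_2-l-l').
\end{align*}
Equations (\ref{flowT}) and (\ref{four}) are the exact four-body flow equation,
and $\cT_{22}$ is the dimer-dimer vertex.

We can check the normalization at $r=k=0$ and $\mu=-1/a_S^2$. The box at zero
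momenta is $\int_lG(l)^2G(-l)^2=a_S^3/128\pi$, and the residue of $t$ is
$32\pi/a_S$. The lowest-order dimer-dimer coupling is then $8\pi a_S$. Since
the dimer mass is one, this gives the known Born scattering length $2a_S$
\cite{LG}.

Floerchinger's question concerns the choice $R^f_k=0$. In this case
$\p_kM=(\ov\phi\,\p_kR^b\phi)\,M$ for all $N$. For $N=4$ the kernel $\cV$ does
not depend on $k$, and the flow reduces to
\begin{equation}
\p_k\cT_{ab}=-\cT_{a1}\,(\p_kt\;GG)\,\cT_{1b}
-\cT_{a2}\,\p_k(t\,t)\,\cT_{2b},\qquad a,b=1,2 .
\label{fourb}
\end{equation}
For the dimer-dimer vertex, the second term is the usual dimer loop. The first
term has two loops, and in the Wetterich hierarchy it arises as feedback from
the three-dimer vertex. So a dimer field does lead to an exact four-body
equation, but the one-loop form found for $N=3$ is lost.

For $N=5$ no new vertex appears, because $c_4=0$. The kernel consists of $X$,
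$Y$, $\ov Y$ and $Q$ with spectators. If $R^f_k=0$, the only contribution to
$\p_k\cV$ is an exchange $X$ accompanied by $\p_kR^b$ on a spectator dimer.

The coefficients in (\ref{S}) correct for overcounting, as the lowest cases
show. The chain with four vertices is already generated once by two successive
exchanges in (\ref{LS}), which explains $c_4=0$. The chain with five vertices
is generated twice, from a three-vertex chain and an exchange, and $c_5=-1$
removes one copy. The ring with six vertices is generated three times by $Y$
followed by $\ov Y$, and $d_6=-2$ removes two copies.

\section{Solutions of the flow equation}\label{sec:sol}

We now leave the expansion in diagrams and treat (\ref{flow}), at
$\Lambda=\infty$, as an equation for operators. Let $\cH_N$ be the Hilbert
space of $N$-body amplitudes with norm $\||\cK_N|^{-1/2}f\|$, and let $\cH_N^*$
be its dual. Since the regulators are bounded, (\ref{t}) gives upper bounds on
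$|D|$ and $|t^{-1}|$ that match (\ref{ass}). The norms at different $k$ are
therefore equivalent.

By (\ref{bound}), $M_N$ is a bounded map from $\cH_N$ to $\cH_N^*$. The
appendix shows in fact that it is a bounded multilinear function of $G$, $D$
and $t^{-1}$, taken in the corresponding weighted supremum norms. It is thus
continuously differentiable in $k$, and (\ref{flow}) is an ordinary
differential equation for bounded maps $\cZ_N:\cH_N^*\to\cH_N$.

Let $\cZ_N$ be any solution on an interval of scales. Then
\begin{align*}
\p_k(M_N\cZ_N-1)&=-(M_N\cZ_N-1)\,\p_kM_N\,\cZ_N,\\
\p_k(\cZ_NM_N-1)&=-\cZ_N\,\p_kM_N\,(\cZ_NM_N-1).
\end{align*}
These equations are linear and homogeneous. If $\cZ_N=M_N^{-1}$ at one scale
$k_0$, the same therefore holds on the whole interval. Conversely, $M_N^{-1}$
solves (\ref{flow}) wherever it exists. Hence, for every $r\ge0$, \emph{the
solution starting from $M_N^{-1}$ is unique, it solves the integral equation
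(\ref{LS}), and it continues exactly as long as $M_N$ is invertible.} If it
reaches $k=0$, its value there is independent of the regulators, because $M_N$
is.

For $r>0$ we can also prove existence. Suppose that, in the lower half-plane,
\begin{equation}
|R^f_k|\le C_1k^2,\quad |R^b_k|\le C_1rk^2,\quad
|D_k(p)|\ge\frac{\langle p\rangle^2}{C_1},\quad
|rE(P)+R^b_k(P)|\ge\frac{r\langle P\rangle^2}{C_1},
\label{reg}
\end{equation}
with $C_1$ independent of $k$ and $\mu$. Examples are
$(R^f_k,R^b_k)=(k^2,rk^2)$ and the frequency-dependent pair
$R^f_k=k^4/(k^2+D_0)$, $R^b_k=rk^4/(k^2+E)$, which is of the type considered in
\cite{Floerchinger}.

From (\ref{reg}) we have
$|G_k-G_0|(l)\le Ck^2\langle l\rangle^{-2}|l|^{-2}$. The integral in (\ref{t})
is then bounded by
\[
Ck^2\int_l\frac{1}{\langle l\rangle^{2}|l|^{2}|P-l|^{2}}
\le2Ck^2\int_l\frac1{\langle l\rangle^{2}|l|^{4}}\le C'\kappa .
\]
The first inequality follows by treating $|l|\le|P-l|$ and $|l|>|P-l|$
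separately. It follows that
\[
|t_k^{-1}(P)|\ge\frac{r\langle P\rangle^2}{C_1}-C''\langle P\rangle
-\frac1{8\pi|a_S|}.
\]
For large $\kappa$ the first term dominates, and (\ref{ass}) holds with $C_0$
independent of $k$ and $\mu$. There is consequently a number $\kappa_N$,
depending only on $N$, $r$, $a_S$ and $C_1$, such that the right hand side of
(\ref{bound}) is at most $1/2$ whenever $\kappa\ge\kappa_N$.

For such $\kappa$, the Neumann series shows that $M_N$ is invertible. It stays
invertible when each Yukawa vertex is multiplied by a complex number of modulus
at most one. The inverse is analytic in that number, so the diagrammatic
expansion of $\cZ_N$ converges to $M_N^{-1}$ in norm.

Recall that $\kappa^2=k^2-\mu$. For any $\mu<0$, the convergent expansion thus
supplies the initial condition at large $k_0$. Moreover, \emph{if $r>0$ and
$\mu\le-\kappa_N^2$, the flow has a unique solution for all $k\ge0$, and it
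ends at the exact $N$-body Green function.}

This holds for every scattering length. At $k=0$ the chemical potential only
shifts the frequencies, so the condition on $\mu$ selects a line in the complex
energy plane. The Green functions in imaginary time at another value $\mu'$
differ by a factor $e^{(\mu'-\mu)(\tau_{\rm out}-\tau_{\rm in})}$ for each
particle.

\section{Conclusion}\label{sec:con}

We have closed the vacuum FRG hierarchy for every particle number. The flow
equation (\ref{flow}), with the kernel (\ref{S}), has finitely many terms for
each $N$ and contains neither the bare coupling nor the ultraviolet cutoff. It
solves the four-body problem posed in \cite{Tanizaki}, and it replaces the
infinite chain of \cite{Floerchinger} by one equation for each $N$.

Let us relate the ingredients to earlier work. Obtaining a closed flow by
differentiating an integral equation is the strategy of \cite{Tanizaki}, and it
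has also been used for the parquet equations \cite{KvD}. The identity
(\ref{inv}) is a field-theoretic counterpart of the Cartier-Foata inversion for
partially commuting words \cite{CF}. Its proof uses the mechanism that
normalizes response-field functionals \cite{Janssen}. The products of
disconnected vertices in $e^S$ correspond to the subtraction terms known in
Bethe-Salpeter kernels for four or more particles \cite{KK,Bijtebier}. For
three particles, (\ref{bareflow}) has the structure found when such equations
are coupled to an external field \cite{KB}.

At $k=0$, the four-body integral equation sums the same diagrams as those of
\cite{Brodsky,LG}. Equations of STM type for general $N$ are also known
\cite{Pricoupenko}. They concern equal-time amplitudes, whereas the 1PI
hierarchy needs a separate frequency on each leg and admits regulators that are
not local in time. To our knowledge, the renormalized kernel (\ref{S}), the
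bound (\ref{bound}) and the exact flow equations for $N\ge4$ are new.

One question remains open. For $r=0$ the constant in (\ref{bound}) is not
small, and we have not proved that $M_N$ is invertible. In that case our result
is the closed equation to all orders, together with its non-perturbative
equivalence to (\ref{LS}) whenever $M_N$ is invertible. Goto has recently shown
that the energy of this equal-mass model is bounded below for all particle
numbers \cite{Goto}. That is a natural starting point, but it does not by
itself give invertibility on $\cH_N$.

We have not solved the equations numerically. The simplest application would be
(\ref{fourb}), which identifies the feedback term that a calculation of the
dimer-dimer vertex has to include.

\appendix
\section{Supplement for the bound on chains and rings}

We prove (\ref{bound}). Each term of $\cV_N$ is an (anti)symmetrized tensor
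product of chains, rings and spectator factors, and it contains at least one
chain or ring. After multiplication by $|\cK_N|^{1/2}$ on both sides, the
spectator factors have modulus one. By (\ref{ass}), and up to powers of $C_0$,
\begin{itemize}
\item an internal atom line is bounded by $|q|^{-2}$,
\item an external atom leg is bounded by $|q|^{-1}$,
\item a dimer leg is bounded by $(1+r\kappa)^{-1/2}|P|^{-1/2}$.
\end{itemize}
Every chain or ring has at least two dimer legs, which gives the factor
$(1+r\kappa)^{-1}$. It remains to show that a single chain or ring, with these
homogeneous weights, is bounded on $L^2$.

The function $|p|$ satisfies the triangle inequality, and a ball of radius
$\rho$ has volume proportional to $\rho^5$. Rescaling to $|P|=1$ gives
\begin{equation}
\bigl\|\,|x|^{-a}|x-P|^{-b}\bigr\|_{L^\nu(\mathrm d^4x)}
\le C|P|^{5/\nu-a-b}
\qquad\text{if}\quad\max(a,b)<\frac5\nu<a+b .
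\label{twopt}
\end{equation}
In particular, the function
\[
w_P(x)=|P|^{1/4}|x|^{-2}|P-x|^{-2}
\]
satisfies $\|w_P\|_{4/3}\le C$ uniformly in $P$.

Consider a chain with $n\ge2$ vertices. Its atom lines carry momenta
$q_0,\dots,q_n$, of which $q_0$ and $q_n$ are external. Vertex $i$ has the
dimer momentum $P_i=q_{i-1}+q_i$. We also put $P_0=q_0$ and $P_{n+1}=q_n$.
Among the legs $P_0,\dots,P_{n+1}$, those with even index lie on one side of
the operator and those with odd index on the other. We must estimate
\[
I=\int\prod_{i=0}^n\mathrm d^4q_i\;
|F(P_{\rm even})|\,|F'(P_{\rm odd})|\;\Omega,\qquad
\Omega=\frac1{|q_0||q_n|}\prod_{i=1}^{n-1}\frac1{|q_i|^2}
\prod_{i=1}^n\frac1{|P_i|^{1/2}} .
\]
Define
\[
\Omega_e=\prod_{\substack{1\le i\le n\\ i\ \rm even}}w_{P_i}(q_{i-1})
\prod_{\substack{1\le i\le n\\ i\ \rm odd}}|P_i|^{-5/4}
\prod_{i\in\{0,n+1\}}|P_i|^{(-1)^i\,5/8},
\]
and define $\Omega_o$ by exchanging the roles of even and odd. Then
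$\Omega_e\Omega_o=\Omega^2$, and the Cauchy-Schwarz inequality gives
\[
I^2\le\int|F|^2\,\Omega_e\;\int|F'|^2\,\Omega_o .
\]
In the first integral we use as variables the even legs and, for each even
vertex, $x_i=q_{i-1}$. The Jacobian is one. It suffices to bound
$\int\Omega_e\prod_i\mathrm d^4x_i$ uniformly in the even legs. The same
argument applies to $\Omega_o$.

We split each $w_{P_i}$ into two square roots and assign one to each side of
the vertex. An odd vertex lying between two even vertices, with dimer momenta
$P$ and $P'$, then gives the kernel
\[
H(x,y)=w_P(x)^{1/2}\,|P-x+y|^{-5/4}\,w_{P'}(y)^{1/2}.
\]
The function $|x|^{-5/2}$ belongs to weak $L^2(\mathbb R^4)$. The weak Young
inequality \cite{LL} states that
$|\iint f(x)h(x-y)f'(y)|\le C\|f\|_{4/3}\|h\|_{2,\rm weak}\|f'\|_{4/3}$.
Hence the Hilbert-Schmidt norm of $H$ satisfies
\begin{equation}
\|H\|_{\rm HS}^2\le C\,\|w_P\|_{4/3}\|w_{P'}\|_{4/3}\le C .
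\label{HS}
\end{equation}

Each end of the chain gives a vector $e$ in $L^2$, and there are two cases. If
the end vertex is even, its external atom has a momentum $y$ that is integrated
over, and $e(y)=|y|^{-5/8}w_P(y)^{1/2}$. By (\ref{twopt}),
\[
\|e\|^2=|P|^{1/4}\int\mathrm d^4y\;|y|^{-13/4}|P-y|^{-2}\le C .
\]
If the end vertex is odd, its external atom has a fixed momentum $q$, and
$e(y)=|q|^{5/8}|q+y|^{-5/4}w_P(y)^{1/2}$, where $P$ belongs to the neighboring
even vertex. H\"older's inequality and (\ref{twopt}) give
\[
\|e\|^2\le|q|^{5/4}|P|^{1/4}\,
\bigl\|\,|q+y|^{-5/2}|y|^{-3/2}\bigr\|_{20/11}\,
\bigl\|\,|y|^{-1/2}|P-y|^{-2}\bigr\|_{20/9}\le C ,
\]
because the two norms are bounded by $C|q|^{-5/4}$ and $C|P|^{-1/4}$.

The integral of $\Omega_e$ is a matrix element of a possibly empty product of
kernels $H$ between two such vectors. It is therefore uniformly bounded, and
$I\le C\|F\|\,\|F'\|$.

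For a ring with $n\ge4$ vertices, we take the indices modulo $n$ and omit the
end factors. The integral of $\Omega_e$ is then the trace of a product of
$n/2\ge2$ kernels $H$. It is bounded by the product of their Hilbert-Schmidt
norms, and (\ref{HS}) completes the proof. The argument fails only for the ring
with $n=2$, which is the divergent bubble already absorbed into $t^{-1}$.

\end{document}
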